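\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Examples of Embedded Minimal Surfaces with Smooth Limits and without Index Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

All metrics in this paper are smooth, and a property is called generic if it holds on a residual set in the $C^\infty$-topology. Our main theorem is this.

\begin{theorem}\label{main}
For every three-manifold $M$ and every integer $\gamma\geq0$ there is a nonempty $C^3$-open set $\U$ of metrics on $M$ with the following property. Each $g\in\U$ has closed, connected, embedded minimal surfaces $\Gamma_1,\Gamma_2,\ldots$ of genus $\gamma$ such that $\Gamma_N$ has Morse index at least $N$ and $\Gamma_N$ converges to a smooth minimal lamination.

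The convergence is in Hausdorff distance and is smooth away from two points. Every leaf of the limit satisfies $|A|^2+\Ric(\nu,\nu)\leq-1/2$.
\end{theorem}

This disproves a conjecture of T. H. Colding and C. De Lellis, stated in the introduction of \cite{CD}. It says that, for a generic metric on a closed three-manifold, a sequence of embedded minimal surfaces of fixed genus whose limits are smooth laminations has bounded index. Theorem \ref{main} shows that it fails on every manifold and in every genus.

The conjecture allows the curvature of the surfaces to blow up. This happens for the tori in $S^2\times S^1$ used in \cite{CD} to show that genericity is needed, and it happens for our surfaces at two points. One could try to save the conjecture by assuming bounded curvature. That version was anticipated by Colding and N. Hingston in \cite{CH2}, along with a generic index bound for simple closed geodesics on surfaces. They proved the latter for geodesics whose limit laminations have closed ends. Our second theorem shows that both statements are false in general.

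\begin{theorem}\label{second}
Every flat metric on $T^2$ has a $C^\infty$-neighborhood in which a generic metric has simple closed geodesics of arbitrarily large index. Every flat metric on $T^3$ has a $C^\infty$-neighborhood in which a generic metric has embedded minimal tori of uniformly bounded curvature and arbitrarily large index.
\end{theorem}

Index bounds at fixed genus were first sought by J. Pitts and J. H. Rubinstein, in connection with the spherical space form problem (see \cite{HNR}). Individual metrics without such bounds were built in \cite{CH1} for geodesics and tori, by J. Hass, P. Norbury, and Rubinstein in \cite{HNR} for spheres, and in \cite{CD} for every genus. Recently H. Qiu and J. Yin \cite{QY} found an open set of metrics on $\mathbb{RP}^3$ whose lifts to $S^3$ contain embedded minimal spheres of unbounded index. Their spheres are chains of sheets along a fixed stable sphere, joined by catenoidal necks. The size of the $j$th neck stays bounded below as the chain grows. The necks therefore survive in the limit and accumulate at singular points, which is the behavior that the hypothesis of the conjecture excludes.

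We avoid this by using an idea of J. Kramer \cite{Kr}. Following the examples of positive genus in \cite{CM1} and \cite{De}, he showed that a stable embedded sphere can be arbitrarily long for an open set of metrics. His spheres start at a cap, wind many times around a torus, turn around at a hook, and unwind to a second cap. In section \ref{spheres} we build spheres of this shape, each with a companion surface that runs beside it and ends in a different cap. The winding makes the two surfaces exponentially close at their common cap, and it makes the two caps of the sphere interact exponentially weakly. In sections \ref{necks} and \ref{minimal} we join the companion to $N$ copies of the sphere by necks placed alternately at the two caps. This adds no genus, and each neck adds to the index. As the winding increases, all of the necks shrink away, so the limit is smooth.

Several other ideas are borrowed. Chains of necks along a stable sphere appear in \cite{CD}, and placing each neck near a minimum of the preceding Green's function appears in \cite{QY}. Balancing necks by the first variation and matching them to Green's functions are techniques from the doubling constructions of N. Kapouleas and his collaborators \cite{KY,KM}. Theorem \ref{second}, proved in section \ref{tori}, combines winding with J. Moser's stability theorem for minimal foliations \cite{Mo} and with bumps in the spirit of \cite{CH1}. M. Asaoka \cite{As} used KAM theory and Baire's theorem together in a similar way to produce periodic points. We do not know whether Theorem \ref{second} has an analogue on $S^2$ or $S^3$.

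\section{Notation}

Let $\Sigma$ be a hypersurface in an $(n+1)$-manifold, with unit normal $\nu$. We write $A$ for its second fundamental form, $H\nu$ for its mean curvature vector, and
\[V=-|A|^2-\Ric(\nu,\nu).\]
The \emph{normal graph} of a function $u$ is the image of $\exp(u\nu)$. The derivative of its mean curvature at $u=0$ is the \emph{Jacobi operator} $\Delta-V$. If $\Sigma$ is minimal, its \emph{index} is that of the quadratic form $\int|\nabla u|^2+Vu^2$.

If a function $f$ vanishes on $\Sigma$, then passing from $g$ to $e^{2f}g$ replaces $H$ by $H-n\partial_\nu f$. If $df$ also vanishes on $\Sigma$, then $A$ and the induced metric are unchanged, and
\begin{equation}\label{conformal}
V\text{ is replaced by }V+n\,\partial_\nu^2f.
\end{equation}

A family of closed immersed surfaces has \emph{bounded geometry} if it stays in a compact set and $A$ and each of its derivatives are uniformly bounded. The Schauder estimates and the Harnack inequality then hold on intrinsic unit balls with uniform constants.

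A \emph{smooth minimal lamination} is a closed union of disjoint smooth minimal surfaces which has a local product chart at every one of its points. By \cite[Appendix B]{CM4}, a sequence of closed embedded minimal surfaces in a compact set, with $|A|$ uniformly bounded, has a subsequence converging to such a lamination. The convergence is in Hausdorff distance, and smooth along the leaves.

\section{Construction of $\Sigma_k$ and $\Sigma_k'$}\label{spheres}

Kramer finds his spheres by minimizing area. We need to know their shape precisely, so we build a metric around them instead.

Let $T$ be a torus of revolution in a coordinate ball of $M$. Near $T=\{y=0\}$ choose coordinates $(x,\theta,y)\in\R/\Z\times\R/2\pi\Z\times(-\frac12,\frac12)$, where $\theta$ is the angle of rotation and $y>0$ outside $T$. Writing $y=\tanh z$, give this region the metric
\begin{equation}\label{collar}
dz^2+\cosh^2z\,dx^2+d\theta^2.
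\end{equation}
This is the product of a hyperbolic cylinder and a circle. The graphs $y=u(x)$ with $u''=u$ are totally geodesic and have $V=1$. The minimal surface equation for graphs $y=u(x,\theta)$ has linearization $L_0=\partial_x^2+\partial_\theta^2-1$ at $u=0$.

Fix a small $\delta>0$, depending only on (\ref{collar}). In $\{|y|\leq3\delta\}$ consider the five disjoint spirals obtained by projecting the graphs
\[y=\delta e^{\alpha-x}\quad(\alpha=0,\tfrac12,\tfrac34),\qquad y=-\delta e^{x-\beta}\quad(\beta=0,\tfrac12)\]
from the cover where $x\in\R$. Outside this collar, cap off the first three by disjoint disks of revolution, and add $\gamma$ handles to the third disk. Call the resulting surfaces $P_1,P_2,P_3$. The planes $P_1$ and $P_2$ each meet the axis in one point, their \emph{center}. Join the last two spirals by an annulus of revolution inside $T$, and call the result the \emph{hook} $K$.

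Extend the metric from $\{|y|\leq3\delta\}$ to $M$, with rotational symmetry in the ball. We make two conformal changes, supported in disjoint thin neighborhoods of the parts of $P_1,P_2,P_3,K$ outside $\{|y|\leq2\delta\}$. Let $d$ be the signed distance to the surface in question. The first change has $f=Hd/2$ near the surface and makes it minimal. The second has $f$ equal to a large multiple of $d^2$ times a cutoff function, and by (\ref{conformal}) it makes $V\geq1$ on all four surfaces. Both are taken rotationally symmetric near $P_1$ and $P_2$. Call the resulting metric $g_0$.

For a large integer $k$, the \emph{pass of type $(\alpha,\beta)$} is the graph
\[y=\delta\big(e^{\alpha-x}-e^{x-k-\beta}\big),\qquad\alpha\leq x\leq k+\beta.\]
Near each end one of the two terms is $O(e^{-k})$. We cut that term off there, so that the pass joins one of the spirals smoothly. Using the parts of $P_i$ and $K$ outside $\{|y|<\delta\}$, form the closed immersed surfaces
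\begin{align*}
M_k&:\quad P_1,\ \text{pass }(0,0),\ K,\ \text{pass }(\tfrac12,\tfrac12),\ P_2;\\
M_k'&:\quad P_1,\ \text{pass }(0,0),\ K,\ \text{pass }(\tfrac34,\tfrac12),\ P_3.
\end{align*}
Then $M_k$ is a sphere of Kramer's shape, and $M_k'$ has genus $\gamma$. Both have bounded geometry, area and diameter $O(k)$, $H=O(e^{-k})$, and $V\geq1-O(e^{-k})$.

\begin{lemma}\label{exist}
For every small $\eta>0$ there is a $C^3$-neighborhood $\U$ of $g_0$ such that, for $g\in\U$ and $k$ large, there are $g$-minimal surfaces $\Sigma_k$ and $\Sigma_k'$ which are $g_0$-normal graphs over $M_k$ and $M_k'$ with $C^{2,1/2}$ norm at most $\eta$. They satisfy $V\geq1/2$ and, for fixed $g$, have bounded geometry.
\end{lemma}

\begin{proof}
By the maximum principle and the Schauder estimates, the Jacobi operators of $M_k$ and $M_k'$ have inverses $C^{0,1/2}\to C^{2,1/2}$ bounded independently of $k$. The $g$-mean curvature of the graph of $w$ is the Jacobi operator applied to $w$, plus a remainder. The remainder is $O(e^{-k}+|g-g_0|_{C^3})$ at $w=0$, and its Lipschitz constant on the ball of radius $\eta$ is $O(\eta+|g-g_0|_{C^3})$. The contraction principle gives the graphs. The last sentence follows from the smallness of $\eta$ and elliptic regularity.
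\end{proof}

We use the same names for corresponding parts of $M_k$ and $\Sigma_k$. Let $E\subset\Sigma_k$ be the disk formed by $P_1$, the first pass, $K$, and the part $x\geq2$ of the second pass.

\begin{proposition}\label{separate}
If $\eta$ is small and $k$ is large, then the following hold, with positive constants $c,C$ independent of $k$.
\begin{enumerate}
\item $\Sigma_k$ and $\Sigma_k'$ are embedded and disjoint, and each has an embedded tubular neighborhood of radius $e^{-0.6k}$.
\item $\Sigma_k'$ contains the normal graph of a function $\psi_0>0$ over $E$. This graph contains every point of $\Sigma_k'$ within distance $e^{-0.6k}$ of $\Sigma_k$.
\item If $o\in E$ is at bounded intrinsic distance from the center of $P_1$, then $e^{-Ck}\leq\psi_0(o)\leq Ce^{-0.9k}$, and $\psi_0\geq c\,\psi_0(o)$ on $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Along $E$, and slightly beyond it, the $C^2$ distance between the two surfaces is $O(\delta+\eta)$ on the second pass and $O(\eta)$ elsewhere. This defines $\psi_0$, and we choose $\nu$ so that $\psi_0\geq c$ on $\partial E$. Since both surfaces are minimal, $\psi_0$ solves a linear elliptic equation, and its zeroth order coefficient is negative. Hence $\psi_0>0$.

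On the second pass the coefficients of this equation are within $O(\delta+\eta)$ of those of $L_0$. So the $C^{1,1}$ function equal to $\cosh(0.9(k-x))$ on the part $2\leq x\leq k$ of that pass, and to $1$ on the rest of $E$, is a supersolution. This gives $\psi_0(o)\leq Ce^{-0.9k}$. The Harnack inequality gives $\psi_0(o)\geq e^{-Ck}$. Each point of $E$ far from $o$ lies on a $\theta$-circle of bounded length which bounds a disk in $E$ containing $o$. The maximum of $\psi_0$ on this circle is at least $\psi_0(o)$, so the Harnack inequality completes (3).

We next show that any two local sheets of $\Sigma_k\cup\Sigma_k'$, other than $E$ and the graph of $\psi_0$, are at least $ce^{-0.55k}$ apart. This implies (1) and (2). Outside $\{|y|<\delta/2\}$ it holds for small $\eta$, because $P_1,P_2,P_3,K$ are compact, embedded, and disjoint there.

Inside, lift to the cover $x\in\R$. The lifted passes are graphs within $O(\eta)$ of the passes of types
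\[(m,m),\qquad(m+\tfrac12,m+\tfrac12),\qquad(m+\tfrac34,m+\tfrac12),\qquad m\in\Z.\]
Two of these with the same $\beta$ are translates of the two second passes. These are a definite distance apart for $x\leq3$, and are described by $\psi_0$ for $x\geq2$. Any other pair can be ordered so that $\alpha'\geq\alpha+\frac14$ and $\beta'\geq\beta+\frac12$. The two graphs are then both defined on $\alpha'\leq x\leq k+\beta$, an interval of length at most $k$, and their difference is at least $\delta/10$ at both ends. The difference solves an equation with coefficients within $O(\delta+\eta)$ of those of $L_0$, for which $e^{\pm1.1x}$ are subsolutions. It is therefore at least
\[\frac{\delta}{10}\max\big\{e^{-1.1(x-\alpha')},e^{-1.1(k+\beta-x)}\big\}\geq\frac{\delta}{10}e^{-0.55k}.\qedhere\]
\end{proof}

\begin{lemma}\label{caps}
After shrinking $\U$, each $g\in\U$ has a sequence $k\to\infty$ and points $o_1,o_2\in\Sigma_k$, near the centers of $P_1,P_2$, with the following property. The pointed surfaces $(\Sigma_k,o_i)$ converge smoothly to a complete minimal plane $(\Pi_i,q_i)$. The positive Jacobi fields on $\Pi_i$ are the multiples of a single function $\varphi_i$, and $q_i$ is a nondegenerate local minimum of $\varphi_i$.
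\end{lemma}

\begin{proof}
Along a subsequence the graphs of Lemma \ref{exist} converge to a graph $\Pi_i$ over $P_i$ of norm at most $\eta$. This plane is exhausted by disks bounded by $\theta$-circles of bounded length. As $V>0$, normalized solutions of Dirichlet problems on these disks subconverge to a positive Jacobi field.

Suppose $\varphi$ and $\varphi'$ are positive Jacobi fields which agree at some point. By the maximum principle $\varphi/\varphi'$ takes the value $1$ on each circle enclosing that point. The Harnack inequality gives $\varphi\geq c\varphi'$ on all these circles, and hence everywhere. Thus the ratio of any two positive Jacobi fields has positive infimum. If $t=\inf\varphi/\varphi'$, then $\varphi-t\varphi'$ cannot be positive, so it vanishes by the strong maximum principle.

The same argument applies to $P_i$ in the metric $g_0$. Its positive Jacobi field $\varphi$ is therefore rotationally symmetric. At the center the gradient vanishes and the Hessian is $\frac12V\varphi$ times the identity. As $\eta\to0$ and $g\to g_0$ in $C^3$, the coefficients of the Jacobi operator of $\Pi_i$ converge in $C^{0,1/2}$ to those of $P_i$. By uniqueness, the normalized fields $\varphi_i$ converge to $\varphi$ in $C^2$ on compact sets. So for small $\eta$ and $\U$ they have a nondegenerate local minimum $q_i$ near the center. Take $o_i$ converging to $q_i$.
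\end{proof}

\section{Necks and the Jacobi Operator}\label{necks}

Fix $g\in\U$ and $N\geq1$. Let $k$ be large in the sequence of Lemma \ref{caps}, and write $\Sigma=\Sigma_k$ and $\Sigma'=\Sigma_k'$. We orient $\Sigma'$ so that its normal points away from $\Sigma$ along the graph of $\psi_0$, and write $L$ for the Jacobi operator of either surface.

Constants may now depend on $g$ and $N$, but not on $k$ or on the points $p_j$ chosen below. The symbol $\eps$ stands for $e^{-ck}$, where $c>0$ may change from line to line. In particular $k^CO(\eps)=O(\eps)$. When a radial function $r$ is present, estimates $O(\cdot)$ include derivatives taken with $r\nabla$.

Let $G_p>0$ be the solution of $LG_p=-2\pi\delta_p$, on $\Sigma$ or $\Sigma'$ according to where $p$ lies. With $d$ the intrinsic distance to $p$,
\begin{gather}
ce^{-Cd}\leq G_p\leq Ce^{-cd}\big(1+\log_+(1/d)\big),\label{green}\\
G_p=-\log d+\mu_p+O(d)\ \text{ near }p,\qquad|\mu_p|\leq C.\label{expand}
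\end{gather}
Indeed, $\int VG_p=2\pi$ bounds $G_p$ in $L^1$, and local elliptic estimates for $G_p+\log d$ then give (\ref{expand}). The lower bound in (\ref{green}) follows from the Harnack inequality. The upper bound follows because $V\geq1/2$, so that $e^{-c\tilde d}$ is a supersolution for small $c$, where $\tilde d$ is a smoothing of $d$.

Let $D_i\subset\Sigma$ be the closed disk of radius $\rho_0$ about $o_i$. We take $\rho_0$ small and independent of $k$, so that $q_i$ is the only critical point of $\varphi_i$ in the limit disk. Put $i(j)=1$ for odd $j$ and $i(j)=2$ for even $j$, and choose
\[p=(p_1,\ldots,p_N)\in D_{i(1)}\times\cdots\times D_{i(N)}.\]
Let $p_1^+\in\Sigma'$ be the point of the graph of $\psi_0$ above $p_1$. In all other cases let $p_j^\pm=p_j$. Define small numbers $a_j>0$ and functions $\psi_j$ inductively by
\begin{equation}\label{match}
a_j(m_j^++m_j^-)=\psi_{j-1}(p_j),\qquad m_j^\pm=\log(2/a_j)+\mu_{p_j^\pm},\qquad\psi_j=a_jG_{p_j}.
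\end{equation}
Set $\psi_{N+1}=0$ and $r_j=a_j^{3/4}$. The intrinsic distance from $D_1$ to $D_2$ is comparable to $k$. So Proposition \ref{separate} and (\ref{green}) give
\begin{equation}\label{sizes}
ck\leq\log(1/a_j)\leq Ck,\qquad ka_1\leq Ce^{-0.9k},\qquad a_{j+1}=O(\eps a_j).
\end{equation}
By the Harnack inequality, $\psi_{j-1}$ is comparable to $ka_j$ near $D_{i(j)}$, and its ordinary derivatives there are $O(ka_j)$.

\begin{lemma}\label{ratio}
Outside the disk $B(p_j,r_j)$ we have $\psi_j\leq\frac25\psi_{j-1}$. For $j=1$ this is asserted on $E$.
\end{lemma}

\begin{proof}
Let $\ell=\log(1/a_j)$. At distances between $r_j$ and $1/k$ from $p_j$, we have $\psi_j\leq a_j(\frac34\ell+C)$ and $\psi_{j-1}=(2+o(1))a_j\ell$. For $j\geq2$ the maximum principle finishes the proof. For $j=1$, outside $B(p_1,1/k)$ we have $\psi_1\leq Ca_1\log k$, while $\psi_0\geq cka_1$ by Proposition \ref{separate}.
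\end{proof}

We now define an approximately minimal surface $S=S(p)$. \emph{Sheet $0$} is the normal graph of $-a_1G_{p_1^+}$ over $\Sigma'$. For $1\leq j\leq N$, \emph{sheet $j$} is the normal graph of $\psi_j-\psi_{j+1}$ over $\Sigma$.

Near $p_j$ we use coordinates $(x,z)$, where $z$ is the signed distance to $\Sigma$ and $x=(r\cos\theta,r\sin\theta)$ are normal coordinates on $\Sigma$ centered at $p_j$. The frame at $p_j$ is obtained by parallel transport from $o_{i(j)}$. For $r_j\leq r\leq\rho_0$, sheets $j-1$ and $j$ have heights
\begin{equation}\label{heights}
\begin{split}
u^+&=\psi_{j-1}(x)+a_j\big(\log r-\mu_{p_j^+}\big)+O\big(a_j(r+\eps)\big),\\
u^-&=-a_j\big(\log r-\mu_{p_j^-}\big)+O\big(a_j(r+\eps)\big).
\end{split}
\end{equation}
For $j=1$ we have used that $\psi_0=O(ka_1)$ in every $C^m$ norm near $D_1$. Because of this, the metrics of $\Sigma'$ and $\Sigma$ differ there by $O(\eps)$, and rewriting sheet $0$ as a graph over $\Sigma$ moves $x$ by $O(k^2a_1^2)=O(\eps r)$.

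\emph{Neck $j$} is the part $r\leq r_j$ of the catenoid
\[r=a_j\cosh s,\qquad z=a_j(m_j^-+s).\]
On the two ends of this catenoid,
\begin{equation}\label{ends}
m_j^\pm-|s|=-\log r+\mu_{p_j^\pm}+O(a_j^2/r^2).
\end{equation}
By (\ref{match}), the ends agree with $u^\pm$ up to $O(\eps a_j)$ on $r_j\leq r\leq2r_j$. Remove the part $r<r_j$ from sheets $j-1$ and $j$, insert neck $j$, and interpolate the heights on $r_j\leq r\leq2r_j$ with a cutoff function of $r/r_j$. The result $S$ is a closed immersed surface. It is the connected sum of $\Sigma'$ and $N$ spheres, so it has genus $\gamma$.

Extend $r$ to $S$ by setting it equal to $\rho_0$ on each sheet away from that sheet's own necks. Near any point, $S$ has bounded geometry after rescaling by $1/r$. Let $\omega_0=a_1$ and $\omega_j=\min\{\psi_j,a_j\}$, and define a weight on $S$ by
\[\omega=\omega_j\ \text{ on sheet }j,\qquad\omega=a_j\ \text{ on neck }j.\]
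Then $\omega\leq r$ everywhere and $\omega/r=O(\eps)$ on the sheets. At the edge of a neck, $\omega$ jumps by a factor of at most $Ck$. Let $|\cdot|_m$ denote the $C^{m,1/2}$ norm on the ball of radius $r/10$ about a point, rescaled by $1/r$, and put
\[\|w\|_2=\sup_S\omega^{-1}|w|_2,\qquad\|f\|_0=\sup_S\omega^{-1}r^2|f|_0.\]
Let $H_S$ and $J$ be the mean curvature and the Jacobi operator of $S$.

\begin{lemma}\label{approx}
We have $\|H_S\|_0=O(\eps)$. As operators in $r\nabla$, we have $r^2J=r^2L+O(\eps)$ on the sheets, and on the part $r\leq2r_j$ around neck $j$,
\[r^2J=J_0+O(\eps),\qquad J_0=\partial_s^2+\partial_\theta^2+2\sech^2s.\]
\end{lemma}

\begin{proof}
Away from the interpolation, a sheet is the graph of a function $U$ with $LU=0$, and $|U|_2\leq Ck\omega$ by Lemma \ref{ratio}. After rescaling by $1/r$ the graph has size $Ck\omega/r=O(\eps)$. Hence $r^2|H_S|_0\leq Ck^2\omega^2/r=O(\eps\omega)$.

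For $r\leq2r_j$ we have $|z|\leq Cka_j$, and the rescaled ambient metric is Euclidean up to $O(r+ka_j)$. The catenoid is minimal in the Euclidean metric, so, allowing for the interpolation,
\[r^2|H_S|_0\leq Cr(r+ka_j)+O(\eps a_j)=O(\eps a_j).\]
The same two comparisons give the statements about $J$, since $r^{-2}J_0$ is the Jacobi operator of the Euclidean catenoid.
\end{proof}

Fix a nonzero smooth function $\zeta(s)\geq0$ supported in $(-1,1)$. Let $Z_j=a_jr^{-2}\zeta(s)(\cos\theta,\sin\theta)$ on neck $j$, extended by zero to $S$. We will invert $J$ modulo these functions, beginning on a single catenoid.

\begin{lemma}\label{catenoid}
Let $m^\pm\in[ck,Ck]$, and let $F=O(e^{-|s|})$ in local $C^{0,1/2}$ norms on $\R\times S^1$. There are a function $v$, a vector $\lambda\in\R^2$, and numbers $b^\pm$, all linear in $F$, such that $|\lambda|+|b^\pm|\leq k^C$ and
\[J_0v=F+\zeta\,\lambda\cdot(\cos\theta,\sin\theta).\]
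For $\pm s\geq0$ we have $v=b^\pm(m^\pm-|s|)+O(k^Ce^{-|s|/2})$ in local $C^{2,1/2}$ norms.
\end{lemma}

\begin{proof}
Decompose into Fourier modes in $\theta$. On the modes of order at least two, $-\int vJ_0v\geq\int v_s^2+2v^2$. So there is an $L^2$ solution. Testing against truncations of $e^{|s|}v$ shows that $e^{|s|/2}v\in L^2$, since $\frac14<2$, and the Schauder estimates give the pointwise bound.

On the modes of order one, $\sech s$ solves the homogeneous equation. Choose $\lambda$ so that both coefficients $F_1(s)$ of the right side are orthogonal to $\sech s$. Then
\[v_1(s)=\sech s\int_0^s\cosh^2t\int_{-\infty}^tF_1(t')\sech t'\,dt'\,dt\]
is a solution, and it is $O((1+|s|)e^{-|s|})$.

On the mode of order zero the homogeneous solutions are $\tanh s$ and $1-s\tanh s$. Variation of constants gives a solution of the form $c^\pm-b^\pm|s|+O(e^{-|s|/2})$. We need the two numbers $c^\pm-m^\pm b^\pm$ to vanish. For the two homogeneous solutions these numbers are $(1,-1)$ and $(1-m^+,1-m^-)$. The determinant $2-m^+-m^-$ has absolute value at least $ck$, so we can add a suitable homogeneous solution.
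\end{proof}

\begin{proposition}\label{linear}
For each $f\in C^{0,1/2}(S)$ there are a function $w=Rf$ and vectors $\lambda_j\in\R^2$, linear in $f$, such that
\[Jw=f+\sum_j\lambda_j\cdot Z_j,\qquad\|w\|_2+\sum_j|\lambda_j|\leq k^C\|f\|_0.\]
\end{proposition}

\begin{proof}
Let $\|f\|_0=1$. By a Neumann series, it is enough to solve the equation, linearly in $f$, up to an error of norm $O(\eps)$. We call a function an \emph{error at neck $j$} if it is supported in that neck and $r^2$ times it is $O(k^Ca_je^{-|s|})$ in local $C^{0,1/2}$ norms.

Extend each sheet by the adjacent parts $|s|\geq1$ of its necks, and identify it by projection with a domain in $\Sigma$ or $\Sigma'$. On the added parts $r^2L=(r\partial_r)^2+\partial_\theta^2+O(\eps)$, so $r^2(J-L)=O(e^{-2|s|})+O(\eps)$ there. Let $\chi$ be a cutoff function on $S$ which vanishes where $|s|\leq2$ and equals $1$ outside the sets $|s|\leq3$. Lemma \ref{approx} then gives:
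\begin{itemize}
\item[$(*)$] If $|u|_2\leq k^C\omega$ on an extended sheet, then $J(\chi u)-\chi Lu$ is a sum of errors at the adjacent necks and a term of norm $O(\eps)$.
\end{itemize}
Here the $O(e^{-2|s|})$ term is cut off near the edge of the neck, where it is $O(\eps)$.

\emph{Step 1.} Restrict $\chi f$ to the extended sheet $j$, extend it by zero to $\Sigma$ (or $\Sigma'$), and solve $Lu_j=\chi f$. The function $\omega_j$ is a positive supersolution of $L$ which varies by a bounded factor on unit balls. Therefore
\[G_y(x)\,\omega_j(y)\leq C\omega_j(x)\big(1+\log_+(1/d(x,y))\big).\]
For $d(x,y)\leq1$ this follows from (\ref{green}), and for $d(x,y)\geq1$ it follows from the maximum principle in $x$. The area is $O(k)$ and $r\geq e^{-Ck}$, so
\[|u_j(x)|\leq Ck\,\omega_j(x)\int_{\{\chi\neq0\}}\big(1+\log_+(1/d(x,y))\big)\,r(y)^{-2}\,dy\leq k^C\omega_j(x).\]
The Schauder estimates give $|u_j|_2\leq k^C\omega$. By $(*)$,
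\[f-J\sum_j\chi u_j=f_1+\cdots+f_N+O(\eps),\]
where $f_j$ is an error at neck $j$.

\emph{Step 2.} We remove $f_1,\ldots,f_N$ in this order. Apply Lemma \ref{catenoid} to $r^2f_j$, with $m^\pm=m_j^\pm$. We obtain $v$ with $J_0v=r^2(f_j+\lambda_j\cdot Z_j)$, where $|\lambda_j|\leq k^C$ and $|b^\pm|\leq k^Ca_j$. By (\ref{expand}) and (\ref{ends}), on $r_j\leq r\leq2r_j$ we have
\[v=b^\pm G_{p_j^\pm}+O(\eps a_j).\]
Let $v_j$ equal $v$ on neck $j$, $b^+G_{p_j^+}$ on sheet $j-1$, and $b^-G_{p_j^-}$ on sheet $j$, with interpolation on $r_j\leq r\leq2r_j$. Cut it off by $\chi$ at necks $j-1$ and $j+1$, and set it equal to zero beyond them. By Lemma \ref{ratio}, $\|v_j\|_2\leq k^C$.

By Lemma \ref{approx} and $(*)$, $Jv_j-f_j-\lambda_j\cdot Z_j$ consists of a term of norm $O(\eps)$ and errors at necks $j-1$ and $j+1$. At neck $j-1$ we have $v_j=O(k^Ca_j)=O(\eps a_{j-1})$, so the error there also has norm $O(\eps)$. The error at neck $j+1$ is absorbed into $f_{j+1}$. After $N$ steps only a term of norm $O(\eps)$ remains.
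\end{proof}

\begin{proposition}\label{nonlinear}
For each $p$ there is a function $w$ with $\|w\|_2=O(\eps)$ whose normal graph $\Gamma(p)$ over $S(p)$ has mean curvature $\sum_j\lambda_j(p)\cdot Z_j$. The vectors $\lambda_j(p)$ are continuous in $p$.
\end{proposition}

\begin{proof}
Write the mean curvature of the graph as $H_S+Jw+Q(w)$. Rescaling by $1/r$ and using $\omega\leq r$, we find for $w,w'$ of small norm that
\[\|Q(w)-Q(w')\|_0\leq C(\|w\|_2+\|w'\|_2)\|w-w'\|_2.\]
By Lemma \ref{approx} and Proposition \ref{linear}, the map $f\mapsto-H_S-Q(Rf)$ is a contraction of a ball $\|f\|_0\leq e^{-ck}$ whose radius is independent of $p$. Take $w=Rf$, where $f$ is the fixed point.

For fixed $k$, the surfaces, cutoff functions, and Green's functions used above vary continuously with $p$. If a sequence of parameters converges to $p$, the corresponding fixed points subconverge in $C^{0,1/4}$ to a fixed point for $p$ of norm $O(\eps)$. Such a fixed point is unique, which gives continuity.
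\end{proof}

\section{Minimal Surfaces of Large Index}\label{minimal}

It remains to choose $p$ so that all $\lambda_j$ vanish, and to check that $\Gamma(p)$ is embedded.

\begin{lemma}\label{balance}
There are constants $\kappa_j\neq0$, independent of $k$ and $p$, such that
\[\frac{\kappa_j\lambda_j(p)}{\psi_{j-1}(p_j)}=\nabla\log\psi_{j-1}(p_j)+O(1/k).\]
\end{lemma}

\begin{proof}
Put $a=a_j$ and $\rho=k^{-2}$. Let $\Omega\subset\Gamma(p)$ consist of neck $j$ and the parts of its two sheets over $|x|\leq\rho$. Write the metric as $h_z+dz^2$. For a unit vector $e\in\R^2$, let $Y$ be the horizontal vector field $(\det h_0)^{-1/2}e$. The first variation formula reads
\begin{equation}\label{first}
\int_\Omega H\langle\nu,Y\rangle=\int_{\partial\Omega}\langle Y,\mathbf n\rangle-\int_\Omega\Div_\Omega Y,
\end{equation}
where $\mathbf n$ is the outward conormal.

Since $\Sigma$ is minimal, $\det h_z/\det h_0=1+O(z^2)$, together with its $x$-derivatives. So $\Div_MY=O(z^2)$. The Lie derivative of the metric along $Y$ is that of $h_z$, which is $O(r+|z|)$ because the coordinates are normal. On $\Omega$ we have $|z|\leq Cka$, and the horizontal part of $\nu$ is $O(a/r)$. Thus
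\[|\Div_\Omega Y|\leq Ck^2a^2+C(r+ka)\,a^2/r^2.\]
Writing $r=a\cosh s$ on all of $\Omega$, the area element is comparable to $r^2\,ds\,d\theta$, and $|s|\leq Ck$. So the last term of (\ref{first}) is $O(a^2)$.

For a graph $z=u(x)$ with area integrand $\mathcal A(x,u,Du)$, the boundary term is
\[\int_{|x|=\rho}\mathcal A\;Y\cdot n_0-(Y\cdot Du)(\mathcal A_{Du}\cdot n_0),\qquad n_0=x/\rho.\]
By (\ref{heights}) and $\|w\|_2=O(\eps)$, the two sheets satisfy $u=O(ka)$ on this circle, and
\[Du=\pm\frac a\rho\,n_0+\xi^\pm+O(a),\qquad\xi^+=D\psi_{j-1}(p_j),\quad\xi^-=0.\]
The integrand is therefore
\[\big(1+\tfrac12|Du|^2\big)\,e\cdot n_0-(e\cdot Du)(n_0\cdot Du)+O(a^2/\rho).\]
The terms odd in $n_0$ integrate to zero, and the integral is $\mp2\pi a\,e\cdot\xi^\pm+O(a^2)$.

On the support of $Z_j$ we have $\langle\nu,Y\rangle=\pm\sech s\;e\cdot(\cos\theta,\sin\theta)+O(\eps)$, with a sign depending only on $j$. So (\ref{first}) becomes
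\[\pm\pi a\Big(\int\zeta\sech s\,ds\Big)\lambda_j\cdot e+O(\eps a|\lambda_j|)=-2\pi a\,e\cdot D\psi_{j-1}(p_j)+O(a^2).\]
Divide by $a\psi_{j-1}(p_j)$, which is comparable to $ka^2$.
\end{proof}

\begin{lemma}\label{degree}
For large $k$ there is a parameter $p$ for which $\Gamma(p)$ is minimal. For any such choice, $p_j\to q_{i(j)}$ as $k\to\infty$.
\end{lemma}

\begin{proof}
For $j\geq2$, $\psi_{j-1}$ is a positive Jacobi field on the intrinsic ball of radius $ck$ about $o_{i(j)}$. The function $\psi_0$ is a positive solution of the minimal graph equation on such a ball about $o_1$, and it tends to zero at bounded distance from $o_1$. By the Harnack inequality and the uniqueness in Lemma \ref{caps}, in both cases
\[\nabla\log\psi_{j-1}\to\nabla\log\varphi_{i(j)}\]
on $D_{i(j)}$, uniformly in $p$. By Lemma \ref{balance}, the continuous maps $p\mapsto(\kappa_j\lambda_j/\psi_{j-1}(p_j))_j$ converge uniformly to $p\mapsto(\nabla\log\varphi_{i(j)}(p_j))_j$. The limit map has exactly one zero in the product of the disks, and that zero is interior and nondegenerate. Its Brouwer degree is therefore nonzero, and both claims follow.
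\end{proof}

\begin{lemma}\label{embedded}
For large $k$, $\Gamma(p)$ is embedded.
\end{lemma}

\begin{proof}
By (\ref{sizes}), sheet $0$ is a normal graph over $\Sigma'$ of height $O(e^{-0.9k})$, and the rest of $\Gamma(p)$ lies within $O(e^{-0.9k})$ of $\Sigma$. By Proposition \ref{separate}, sheet $0$ is embedded, and it can meet the rest only over points of $E$ where $\psi_0\leq e^{-0.7k}$. It therefore suffices to compare heights in the tubular neighborhood of $\Sigma$.

Let $u_j$ now denote the height of sheet $j$ of $\Gamma(p)$. For $j\geq1$ we have $u_j=\psi_j-\psi_{j+1}+O(\eps\psi_j)$. At the points just described, (\ref{green}) and (\ref{heights}) give $u_0=\psi_0-\psi_1+O(a_1)$, and $a_1\leq C\psi_0/k$. By Lemma \ref{ratio},
\begin{equation}\label{order}
\tfrac12\psi_j<u_j<\tfrac98\psi_j,\qquad u_{j+1}<\tfrac9{20}\psi_j<u_j
\end{equation}
wherever these heights are defined. So the sheets are disjoint over the complement of the two disks $B(o_i,2\rho_0)$.

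Over $B(o_i,2\rho_0)$ the surface has one annulus for each $j$ with $i(j)=i$, made of neck $j$ and parts of sheets $j-1$ and $j$. If $i(N)\neq i$, there is also a piece of sheet $N$, of height $O(a_N)$. Each annulus is embedded: for $r\leq2r_j$ it is a graph of size $O(\eps a_j)$ over the catenoid, and elsewhere (\ref{order}) applies. Its height lies between $ca_j$ and $Cka_j$. Since $a_{j+1}=O(\eps a_j)$, the different pieces are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\U$ as in Lemma \ref{caps}, and let $g\in\U$. The surfaces $\Sigma_k\cup\Sigma_k'$ are embedded and minimal, with $|A|\leq C_0$ for some constant $C_0$. After passing to a further subsequence, they converge to a smooth minimal lamination $\mathcal L$. Its leaves satisfy $V\geq1/2$.

Fix $N$. For large $k$, Lemmas \ref{degree} and \ref{embedded} give a closed, connected, embedded minimal surface of genus $\gamma$. Rescaled by $1/a_j$, the part $|s|\leq2$ of its $j$th neck converges in $C^2$ to the same part of the standard catenoid as $k\to\infty$. That part is unstable, because the Jacobi field $1-s\tanh s$ vanishes on two circles in its interior. We obtain $N$ negative directions with disjoint supports, so the index is at least $N$.

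Choose $k=k(N)\geq N$ so large that, in addition, this surface is within Hausdorff distance $1/N$ of $\Sigma_k\cup\Sigma_k'$, and outside the balls of radius $1/N$ about $q_1$ and $q_2$ it consists of graphs over $\Sigma_k$ and $\Sigma_k'$ of $C^2$ norm at most $1/N$. This is possible by (\ref{sizes}), Proposition \ref{nonlinear}, and Lemma \ref{degree}. Call the surface $\Gamma_N$. Then $\Gamma_N\to\mathcal L$ in Hausdorff distance, and smoothly away from $q_1$ and $q_2$.
\end{proof}

\section{Minimal Tori and Geodesics}\label{tori}

Let $M=T^{n+1}$ with $n=1$ or $2$. When $n=1$, an embedded minimal $n$-torus is a simple closed geodesic. We use the following case of Moser's stability theorem \cite{Mo}, applied to the area integrand and a linear foliation of Diophantine slope. \emph{Every flat metric on $M$ has a $C^\infty$-neighborhood $\U$ such that each $g\in\U$ has a foliation by minimal hypersurfaces which is the image of a linear foliation under a smooth diffeomorphism.}

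We take $\U$ open and contained in a small $C^4$-ball about the flat metric. By R. Schoen's curvature estimate \cite{Sc}, there is then a constant $C_0$ such that $|A|<C_0$ on every closed two-sided stable minimal surface of every metric in $\U$. For $n=1$ this bound is trivial.

The next lemma is a form of D. Sullivan's construction of metrics with minimal leaves \cite{Su}.

\begin{lemma}\label{sullivan}
Let $X$ be the unit normal of a minimal foliation $\mathcal F$ of $(M,g)$. For each integrable one-form $\xi$ with $\xi(X)>0$ there is a metric $g_\xi$ in which the leaves of $\ker\xi$ are minimal and have unit normal $X$. It depends only on $\ker\xi$, is continuous in $\xi$ in the $C^\infty$-topology, and equals $g$ when $\xi$ defines $\mathcal F$.
\end{lemma}

\begin{proof}
Declare $X$ to be a unit vector orthogonal to $\ker\xi$. On $\ker\xi$ use the multiple of $g$ for which $g_\xi$ and $g$ have the same volume form. A foliation is minimal exactly when its unit normal is divergence free, and the divergence of $X$ depends only on the volume form.
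\end{proof}

\begin{proposition}\label{dense}
Let $\mathcal O_N\subset\U$ be the set of metrics having a nondegenerate embedded minimal $n$-torus with $|A|<C_0$ and index at least $N$. Then $\mathcal O_N$ is open and dense in $\U$.
\end{proposition}

\begin{proof}
Openness follows from the implicit function theorem. Let $\mathcal W\subset\U$ be open and nonempty, and apply Lemma \ref{sullivan} to Moser's foliation for some $g\in\mathcal W$. Approximate the corresponding linear foliation by a rational one. After an integral linear change of variables, we obtain coordinates $(t,x,y)\in(\R/\Z)^{n+1}$ with $dt(X)>0$ and $g_{dt}\in\mathcal W$. The coordinate $y$ is absent if $n=1$.

For $\sigma\in[0,1]$ consider the integrable forms
\[\xi_\sigma=dt-v\,dx,\qquad v(t)=b\,(\sin^2\pi Nt+\sigma).\]
Fix $b>0$ so small that all the metrics $g_\sigma=g_{\xi_\sigma}$ lie in $\mathcal W$. For $\sigma>0$ let $\tau(t)=\int_0^tdt'/v(t')$. Since $\tau(1)\to\infty$ as $\sigma\to0$, there are arbitrarily small $\sigma$ with $\tau(1)\in\Z$. For these, the leaf
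\[\Lambda=\{x=\tau(t)\bmod1\}\]
is an embedded $g_\sigma$-minimal torus. It winds many times around each of the tori $t=j/N$. The leaves are the level sets of $\tau(t)-x$, so
\[u=|\nabla(\tau(t)-x)|^{-1}=v/\xi_\sigma(X)\]
is a positive Jacobi field on $\Lambda$. Thus $\Lambda$ is stable, and $|A|<C_0$.

Let $I_j=(\frac{j-1}N,\frac jN)$ for $1\leq j\leq N$. Fix a smooth function $B(t)\geq0$ which is compactly supported in $\bigcup I_j$ and is not identically zero on any $I_j$. Put
\[f=-\mu B(t)\sin^2\pi(x-\tau(t)).\]
On the support of $B$, each derivative of $\tau$ is bounded independently of $\sigma$. So we can fix $\mu>0$, independent of $\sigma$, such that $e^{2f}g_\sigma\in\mathcal W$. In this metric $\Lambda$ is still minimal, with the same $A$. By (\ref{conformal}), the second variation in the direction $u\chi$ is now
\begin{equation}\label{form}
\int_\Lambda u^2|\nabla\chi|^2-2n\pi^2\mu\int_\Lambda B\chi^2.
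\end{equation}

Let $\chi_j(t)$ vanish outside $I_j$, be linear within distance $h$ of the ends of $I_j$, and equal $1$ on the rest of $I_j$. On $\Lambda$ we have $dt=v\,dx$. So the area element is comparable to $dt\,dy/v$, and $|\nabla\chi_j|\leq Cv|\chi_j'|$, with constants independent of $\sigma$ and $h$. For $\chi=\chi_j$, the first integral in (\ref{form}) is at most
\[C\int v^3(\chi_j')^2\,dt\leq C(h^2+\sigma)^3/h.\]
For small $h$ the second integral is bounded below by a positive constant. Choosing $h$ small and then $\sigma\leq h^2$ makes (\ref{form}) negative for each $j$. The intervals $I_j$ are disjoint, so $\Lambda$ has index at least $N$.

Finally, make one more conformal change, with $f=-\mu'\operatorname{dist}(\cdot,\Lambda)^2$ near $\Lambda$. By (\ref{conformal}) it lowers every eigenvalue by $2n\mu'$. For small $\mu'>0$ the torus is nondegenerate and the metric is still in $\mathcal W$. Hence $\mathcal O_N$ meets $\mathcal W$.
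\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By Proposition \ref{dense}, $\bigcap_N\mathcal O_N$ is residual in $\U$. Each of its metrics has embedded minimal $n$-tori with $|A|<C_0$ and arbitrarily large index. Since $\U$ is a Baire space, this set meets every residual set of metrics on $M$.
\end{proof}

\begin{thebibliography}{HNR03}

\bibitem[Asa17]{As} M. Asaoka, \emph{Abundance of fast growth of the number of periodic points in 2-dimensional area-preserving dynamics}, Comm. Math. Phys. 356 (2017), 1--17.

\bibitem[CD05]{CD} T. H. Colding and C. De Lellis, \emph{Singular limit laminations, Morse index, and positive scalar curvature}, Topology 44 (2005), 25--45.

\bibitem[CH03]{CH1} T. H. Colding and N. Hingston, \emph{Metrics without Morse index bounds}, Duke Math. J. 119 (2003), 345--365.

\bibitem[CH06]{CH2} T. H. Colding and N. Hingston, \emph{Geodesic laminations with closed ends on surfaces and Morse index; Kupka--Smale metrics}, Comment. Math. Helv. 81 (2006); arXiv:math/0208133.

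\bibitem[CM99]{CM1} T. H. Colding and W. P. Minicozzi II, \emph{Examples of embedded minimal tori without area bounds}, Internat. Math. Res. Notices (1999), no. 20, 1097--1100.

\bibitem[CM04]{CM4} T. H. Colding and W. P. Minicozzi II, \emph{The space of embedded minimal surfaces of fixed genus in a 3-manifold IV; Locally simply connected}, Ann. of Math. 160 (2004), 573--615.

\bibitem[Dea03]{De} B. Dean, \emph{Compact embedded minimal surfaces of positive genus without area bounds}, Geom. Dedicata 102 (2003), 45--52.

\bibitem[HNR03]{HNR} J. Hass, P. Norbury, and J. H. Rubinstein, \emph{Minimal spheres of arbitrarily high Morse index}, Comm. Anal. Geom. 11 (2003), 425--439.

\bibitem[KM23]{KM} N. Kapouleas and P. McGrath, \emph{Generalizing the linearized doubling approach, I: General theory and new minimal surfaces and self-shrinkers}, Camb. J. Math. 11 (2023).

\bibitem[KY10]{KY} N. Kapouleas and S.-D. Yang, \emph{Minimal surfaces in the three-sphere by doubling the Clifford torus}, Amer. J. Math. 132 (2010), 257--295.

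\bibitem[Kra08]{Kr} J. Kramer, \emph{Examples of stable embedded minimal spheres without area bounds}, arXiv:0812.3841.

\bibitem[Mos88]{Mo} J. Moser, \emph{A stability theorem for minimal foliations on a torus}, Ergodic Theory Dynam. Systems 8$^*$ (1988), 251--281.

\bibitem[QY26]{QY} H. Qiu and J. Yin, \emph{A residual counterexample to the finite genus finite index conjecture on $\mathbb{RP}^3$}, arXiv:2612.16193.

\bibitem[Sch83]{Sc} R. Schoen, \emph{Estimates for stable minimal surfaces in three dimensional manifolds}, Seminar on Minimal Submanifolds, Ann. of Math. Stud. 103, Princeton University Press, 1983, 111--126.

\bibitem[Sul79]{Su} D. Sullivan, \emph{A homological characterization of foliations consisting of minimal surfaces}, Comment. Math. Helv. 54 (1979), 218--223.

\end{thebibliography}

\end{document}
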